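# Atomtronic Many-Body Transport through Corrugated Traps with Optimal Heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Husimi driving, a spatially uniform time-dependent force, moves an interacting gas without excitation provided the trap is exactly harmonic. Real traps are corrugated, and corrugation was identified as the main source of damping in the optical-trap demonstration of the method. We extend Husimi transport to traps with an unknown static corrugation of depth $D$ and maximum slope $G$. We prove an explicit bound on the excitation energy per atom that is non-perturbative in both the corrugation and the repulsive interactions. Atom number, temperature and interaction strength enter only through the energy per atom. At large acceleration $a$, the leading heating is at most $4GD/(ma)$, and the transport distance enters only logarithmically through subleading terms. At fixed distance, cruising at speed $\sqrt{aD/G}$ lowers this to $2GD/(ma)$. A matching lower bound shows that this constant is the best possible for fast transport through an unknown corrugation.

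---

Moving a quantum gas quickly without heating it is a basic operation in atomtronics and a central aim of shortcuts to adiabaticity [1,2]. Mommers *et al.* [3] transported Bose-Einstein condensates at 72 times the adiabatic rate using Husimi's solution of the forced oscillator [4]. The many-body form of that solution is the harmonic potential theorem [5], which requires a purely harmonic trap. Other trap shapes allow exact transport if the entire potential moves rigidly with a compensating force [6,7]. Known anharmonicities of a moving trap have been treated perturbatively [8], variationally [9], and numerically for single atoms [10].

Wire roughness and beam imperfections pose a different problem, since they are fixed in the laboratory and usually unknown. Mommers *et al.* attributed the damping in their optical trap to such corrugation and described it with a fitted rate. Rapid current modulation suppresses the roughness of wire guides [11]. The closest theory is that of Wu and Zaremba [12], who map the moving cloud onto a stationary cloud in a moving perturbation and obtain the damping in linear response. Sum rules for the drag force hold at the same order [13]. Small-time control theory shows that strong fields can overcome a fixed background potential [14], but gives limit statements for a single wavefunction.

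Here we bound the heating of the full interacting system and find the trajectory that minimises it in the worst case at large acceleration. To our knowledge, this is the first sharp non-perturbative heating law for many-body transport through an unknown static potential. The only control needed is the uniform force of Ref. [3]. Complete derivations are in the supplementary sections.

We consider $N$ identical bosons or fermions in $n\le3$ dimensions,

$$
H=H_0+\sum_j\big[U(\mathbf r_j)-F(t)x_j\big],\qquad
H_0=\sum_j\Big[\frac{\mathbf p_j^2}{2m}+V(\mathbf r_j)\Big]+\sum_{i<j}w(|\mathbf r_i-\mathbf r_j|). \tag{1}
$$

The harmonic trap $V$ has its minimum $V=0$ at the origin and frequency $\omega$ along $x$. A trajectory $\xi(t)$ runs from rest at $0$ to rest at $d$ in time $T$, with $|\ddot\xi|\le a$. It determines the force $F=m(\ddot\xi+\omega^2\xi)$. Holding $F=m\omega^2d$ afterwards catches the cloud.

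The interaction may have any strength and any of the following forms, each with an exponent $s\ge2$:

- A pair potential $w\ge0$ with $r|w'|\le sw$ and $r^2|w''|\le s(s+1)w$. This includes Coulomb repulsion, all inverse powers, and their softened forms $(r^2+r_0^2)^{-s/2}$.
- A repulsive contact interaction in one dimension, with $s=2$.
- The repulsive nonlinearity of the Gross-Pitaevskii equation (GPE), with $s=\max(2,n)$.

Only three numbers describing the corrugation are assumed known. If $U$ depends on $x$ alone, they are bounds $D$, $G$ and $C$ on its peak-to-peak depth, slope and curvature. In general we write $U=\bar U+\partial_x\varphi$ with $\bar U$ constant, and require

$$
|\nabla\varphi|\le D/2,\qquad \|\nabla\nabla\varphi\|\le G,\qquad \|(\mathbf e\cdot\nabla)\nabla\nabla\varphi\|_{\rm tr}\le C \tag{2}
$$

for all unit vectors $\mathbf e$. The last two norms are the operator and trace norms. Every smooth corrugation of finite extent satisfies such bounds. We call $\ell=D/G$ the corrugation length.

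Let $\rho(t)$ be the state in the frame moving with $\xi$. We define

$$
E_{\rm int}=\frac1N\inf_{\mathcal U}\operatorname{Tr}\big(\mathcal U\rho\,\mathcal U^\dagger H_0\big),\qquad
\varepsilon(t)=\frac1N\operatorname{Tr}\big(\rho(t)H_0\big)-E_{\rm int}, \tag{3}
$$

where $\mathcal U$ ranges over unitaries. The energy $E_{\rm int}$ is conserved, and $\varepsilon\ge0$ is the ergotropy per atom [15]. For a ground or thermal state of $H_0$ we have $\varepsilon(0)=0$, and $\varepsilon(t)$ is simply the energy gained per atom. For the GPE, $E_{\rm int}$ is the ground-state energy per atom and $\varepsilon$ is the excess.

It is convenient to use the momenta $P=\sqrt{2m\varepsilon}$ and $P_{\rm int}=\sqrt{2mE_{\rm int}}$. The first controls the position and width of the cloud, which are the diagnostics used in Ref. [3]:

$$
|\langle x\rangle_{\rm lab}-\xi|\le\frac{P}{m\omega},\qquad |\dot\sigma|\le\frac Pm . \tag{4}
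$$

Here $\sigma$ is the root-mean-square width along $x$ about $\xi$.

**Our main result is the following bound.** Let $\theta(t)$ be any function of bounded variation that vanishes outside $[0,T]$. For every finite-energy initial state, every corrugation obeying Eqn. 2, and all $t\le T$,

$$
\boxed{P(t)+P_{\rm int}\le e^{\eta}\big[P(0)+P_{\rm int}+I+\Gamma\Theta\big],} \tag{5}
$$

where

$$
I=G\int_0^T|1-\theta\dot\xi|\,dt+\frac D2\int|d\theta|,\qquad \Theta=\int_0^T|\theta|\,dt,
$$

$$
\eta=\Big(2s+\frac12\Big)\frac{G\Theta}{m},\qquad \Gamma=\frac{\Omega D}{2}+\frac{4\hbar C}{m}. \tag{6}
$$

The variation $\int|d\theta|$ includes the jumps at $0$ and $T$. The frequency $\Omega$ is the largest trap frequency, and may be replaced by $\omega$ when $U$ depends on $x$ alone.

For $U=0$, Eqn. 5 recovers the excitation-free transport of Ref. [3]. The choice $\theta=0$ gives the elementary impulse estimate $\varepsilon\le G^2T^2/2m$ for an equilibrium cloud. This estimate is at least $2G^2d/(ma)$ and so grows linearly with distance. The gain comes from choosing $\theta=1/\dot\xi$ wherever the cloud moves quickly, because a rapidly passing corrugation mainly imprints a small, reversible phase.

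We now take $\varepsilon(0)=0$ and apply the bound to two trajectories. Their shapes are familiar from optimal transport in smooth traps [16].

The *fastest* trajectory accelerates at $a$ for half the distance and decelerates for the rest. For $d\ge2\ell$ we can choose $\theta$ so that

$$
I=2\sqrt{\frac{2GD}{a}}-\frac{D}{\sqrt{ad}},\qquad \Theta=\frac1a\Big[2+\ln\frac d{2\ell}\Big]. \tag{7}
$$

As $a\to\infty$ at bounded $E_{\rm int}$, this gives

$$
\varepsilon\le\big(4+o(1)\big)\frac{GD}{ma}\qquad\text{whenever }\ln(d/\ell)=o(\sqrt a). \tag{8}
$$

The leading term is independent of distance, atom number, temperature and interactions. Eqn. 7 also shows that the acceleration sufficient for a fixed heating tolerance grows only logarithmically with distance.

The *cruising* trajectory accelerates to the speed $\sqrt{a\ell}$, holds that speed, and then decelerates. For fixed $d\ge\ell$ it gives

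$$
\varepsilon\le\frac{2GD}{ma}+O(a^{-3/2}). \tag{9}
$$

**The constant in Eqn. 9 is optimal.** Fix $T_0<\pi/\omega$ and an equilibrium cloud of width $\sigma_0$. Let $\varepsilon_*(a)$ be the final heating, maximised over corrugations obeying Eqn. 2 and then minimised over all trajectories with $T\le T_0$. Trajectories that reverse or overshoot are allowed. For any $\delta$ with $\max(\sigma_0,G/C)\le\delta<\ell/6$,

$$
\frac{2GD}{m}\cos^2\!\frac{\omega T_0}{2}\Big(1-\frac{6\delta}{\ell}\Big)\Big(1-\frac{\sigma_0^2}{\delta^2}\Big)^2
\le\liminf_{a\to\infty}a\varepsilon_*\le\limsup_{a\to\infty}a\varepsilon_*\le\frac{2GD}{m}. \tag{10}
$$

The two sides agree in the limit of fast transport, a compact cloud and a weak curvature constraint: $\omega T_0\ll1$ and $\sigma_0,\,G/C\ll\ell$. For wider clouds the order $1/a$ remains optimal once $d$ is large enough. In the same compact limit, every trajectory of *any* duration reaches a worst-case peak heating of at least $GD/(ma)$ to leading order.

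As an illustration, take $^{87}$Rb in the atom-chip trap of Ref. [3], with $\omega=2\pi\times8.545$ Hz and $s=3$. We assume $E_{\rm int}=k_B\times10$ nK and an equally deep corrugation $U(x)$, with $\ell=20\ \mu$m and $C=2G/\ell$. These are assumed values, not measurements. At $a=20$ m/s², the fastest trajectory covers 2 mm in 20 ms, with a peak gradient of about 36 G/cm for the $|2,2\rangle$ state.

On the measure of Ref. [3], this is a speedup of about 3200. Eqns. 6 and 7 give $\eta\approx0.092$ and $I+\Gamma\Theta\approx0.103P_{\rm int}$. The heating is therefore below $k_B\times0.45$ nK for every such corrugation. The impulse estimate guarantees only $k_B\times4.8$ nK.

The results have three limitations:

- They do not cover attractive or hard-core interactions.
- Heating is measured relative to the smooth trap, which is the reference for the Husimi solution. Measuring it relative to the corrugated trap at either end changes $\varepsilon$ there by at most $D$. This static mismatch is independent of distance and is not removed by our protocols.
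- The lower bound concerns unknown corrugations. A trajectory tailored to a measured potential may do better.

In conclusion, Husimi transport of an interacting gas does not require a smooth trap. A uniform force carries the cloud through an unknown corrugation with heating of order $GD/(ma)$, and distance costs only a logarithm in the corrections. For fast transport of a compact cloud, the best worst-case heating is asymptotically $2GD/(ma)$, attained by cruising at $\sqrt{aD/G}$.

---

# Supplementary Material

## 1. Co-moving frame and response to a potential

In this section we remove the driving force and bound the rate at which a potential changes $P$. Following Refs. [3–5,12], write

$$
\psi_{\rm lab}(\{\mathbf r_j\})=\exp\Big[\frac{im\dot\xi}{\hbar}\sum_j(x_j-\xi)\Big]\psi(\{\mathbf r_j-\xi\mathbf e_x\}),
$$

up to a global phase. The interaction is translation invariant, and the terms linear in $x_j$ have the coefficient $m\ddot\xi+m\omega^2\xi-F=0$. The co-moving Hamiltonian is therefore

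$$
H_c=H_0+\sum_jU(\mathbf r_j+\xi\mathbf e_x). \tag{S1}
$$

Below, $\langle\cdot\rangle$ denotes an average per atom and $\mathbf j$ is the current density per atom. For mixed states, integrals include the statistical average. We differentiate along states in the domain of $H_0$, with smooth $\xi$, $\theta$ and $\varphi$. The final inequality involves only energies and the quantities in Eqn. 6. It extends to the stated generality by approximation and lower semicontinuity of the energy.

Our basic tool is that **no unitary transformation can make $\varepsilon$ negative**. Apply the phase imprint $\exp[-i\lambda\sum_jf(\mathbf r_j)/\hbar]$, as in Bloch's argument on equilibrium currents [17]. Only the kinetic energy changes, so

$$
0\le\varepsilon-\lambda\int\mathbf j\cdot\nabla f+\frac{\lambda^2}{2m}\langle|\nabla f|^2\rangle
$$

for all real $\lambda$. The discriminant gives

$$
\Big|\int\mathbf j\cdot\nabla f\Big|\le\frac Pm\langle|\nabla f|^2\rangle^{1/2}. \tag{S2}
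$$

A term $\sum_jf(\mathbf r_j)$ added to $H_0$ contributes $-\int\mathbf j\cdot\nabla f$ to $\dot\varepsilon=P\dot P/m$. Its contribution to $\dot P$ thus obeys

$$
|\dot P|_f\le\langle|\nabla f|^2\rangle^{1/2}. \tag{S3}
$$

Where $P=0$, such inequalities are understood by using $\sqrt{P^2+\nu}$ and letting $\nu\downarrow0$ after integration.

The continuity equation and Eqn. S2 with $f=x^2$ give $|\dot\sigma|\le P/m$. Next define

$$
Z=\langle p_x\rangle+im\omega\langle x\rangle .
$$

The translation and boost that set $Z$ to zero lower the energy per atom by $|Z|^2/2m$. Hence

$$
|Z|\le P, \tag{S4}
$$

which completes the proof of Eqn. 4. All of these steps also hold for the GPE energy functional.

## 2. Response to a deformation

We next bound the effect of a term

$$
\mathcal D=\frac12\sum_j\big[\mathbf p_j\cdot\mathbf b(\mathbf r_j)+\mathbf b(\mathbf r_j)\cdot\mathbf p_j\big].
$$

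The method is a non-perturbative version of the scaling argument for cubic sum rules [18]. Let $\mathbf b$ be a gradient field with $S=\nabla\mathbf b$, and suppose

$$
|\mathbf b|\le\beta_0,\qquad\|S\|\le\beta,\qquad\|(\mathbf e\cdot\nabla)S\|_{\rm tr}\le\beta_2 .
$$

Move every atom by the map $\mathbf r\mapsto\mathbf r+\lambda\mathbf b(\mathbf r)$, with

$$
z=|\lambda|\beta\le\frac2{3s}\le\frac13 .
$$

This map is invertible, with Jacobian $J=\det(1+\lambda S)>0$. The transformation

$$
\psi_\lambda(\{\mathbf r_j+\lambda\mathbf b(\mathbf r_j)\})=\psi(\{\mathbf r_j\})\prod_jJ(\mathbf r_j)^{-1/2}
$$

is unitary and preserves exchange symmetry. Its derivative at $\lambda=0$ is $-i\mathcal D/\hbar$. If $\varepsilon(\lambda)$ is the excitation energy of the deformed state, a Hamiltonian term $\pm\mathcal D$ therefore contributes $\pm\varepsilon'(0)$ to $\dot\varepsilon$.

We bound $\varepsilon''(\lambda)$ term by term. Let $K$ and $W$ be the undeformed kinetic and interaction energies per atom.

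*Kinetic energy.* Changing variables back gives

$$
K(\lambda)=\frac{\hbar^2}{2m}\int|\mathbf y|^2,\qquad
\mathbf y=(1+\lambda S)^{-1}\Big(\nabla_1\psi-\tfrac12\psi\nabla\ln J\Big),
$$

with $S$ and $J$ evaluated at $\mathbf r_1$. In the series

$$
\mathbf e\cdot\nabla\ln J=\sum_{k\ge1}(-1)^{k-1}\lambda^k\operatorname{tr}\big[S^{k-1}(\mathbf e\cdot\nabla)S\big],
$$

the $k$th coefficient has modulus at most $\beta^{k-1}\beta_2$. Put $\alpha=|\nabla_1\psi|$ and $\gamma=\beta_2|\psi|/2$. Each Taylor coefficient of $\mathbf y$ is then bounded in norm by the corresponding coefficient of

$$
\frac{\alpha}{1-\lambda\beta}+\frac{\lambda\gamma}{(1-\lambda\beta)^2}.
$$

Squaring this majorant and differentiating twice yields

$$
\frac12\partial_\lambda^2|\mathbf y|^2\le
\frac{3\beta^2\alpha^2}{(1-z)^4}+\frac{6(1+z)\beta\alpha\gamma}{(1-z)^5}+\frac{(1+6z+3z^2)\gamma^2}{(1-z)^6}.
$$

For $z\le1/3$ the three numerical coefficients are at most $243/16$, $243/4$ and $1215/32$. The right side is therefore at most $(4\beta\alpha+8\gamma)^2$. Integrating and using the triangle inequality,

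$$
\frac12K''(\lambda)\le\Big(4\beta\sqrt K+\frac{4\hbar\beta_2}{\sqrt{2m}}\Big)^2. \tag{S5}
$$

*Interaction energy.* A pair separation $r$ becomes $R=|\mathbf r+\lambda\Delta\mathbf b|$, where $|\Delta\mathbf b|\le\beta r$. Its $\lambda$-derivatives satisfy $R''\ge0$ and $R'^2+RR''=|\Delta\mathbf b|^2$. The assumptions on $w$ give

$$
|\partial_\lambda^2w(R)|\le\frac{w(R)}{R^2}\big[s(s+1)R'^2+sRR''\big]\le s(s+1)\beta^2\frac{r^2}{R^2}w(R).
$$

Since $1-z\le R/r\le1+z$ and $r|w'|\le sw$, we also have $w(R)\le(1-z)^{-s}w(r)$. Thus

$$
\frac12W''(\lambda)\le\frac{s(s+1)\beta^2W}{2(1-z)^{s+2}}\le4s^2\beta^2W. \tag{S6}
$$

The last step uses $s(s+1)/2\le3s^2/4$ and $(1-z)^{-s-2}\le81/16$. The latter follows from $s+2\le2s$ and $(1-z)^{s/2}\ge1-sz/2\ge2/3$.

For the contact interaction and the GPE, the deformation multiplies the interaction integrand by $1/J$. The Taylor coefficients of $1/J$ are bounded by those of $(1-\lambda\beta)^{-n}$. Since $n\le s$, Eqn. S6 holds in these cases too.

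*Trap energy.* This is quadratic in $\lambda$, with quadratic coefficient at most $m\Omega^2\beta_0^2/2$.

We add the three terms using Minkowski's inequality, $4\le2s$, and $K+W\le E_{\rm int}+\varepsilon$. The result is $\varepsilon''(\lambda)/2\le Q$, where

$$
\sqrt Q=2s\beta\sqrt{E_{\rm int}+\varepsilon}+\frac{4\hbar\beta_2+m\Omega\beta_0}{\sqrt{2m}}.
$$

Consequently

$$
0\le\varepsilon(\lambda)\le\varepsilon+\lambda\varepsilon'(0)+Q\lambda^2 .
$$

The values $\lambda=\pm\sqrt{\varepsilon/Q}$ are allowed, because they give $z\le1/(2s)$. They imply $|\varepsilon'(0)|\le2\sqrt{Q\varepsilon}$. If $\varepsilon=0$, the same conclusion follows by letting $\lambda\to0$ from both sides. In terms of momenta,

$$
|\dot P|_{\mathcal D}\le\sqrt{2mQ}\le2s\beta(P_{\rm int}+P)+4\hbar\beta_2+m\Omega\beta_0. \tag{S7}
$$

## 3. Heating of many-body systems under Husimi driving

We now prove Eqn. 5. First let $\theta$ be smooth, with $\theta(0)=\theta(T)=0$. Apply the eikonal-type gauge transformation [19]

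$$
\tilde\psi=\exp\Big[\frac{i\theta(t)}{\hbar}\sum_j\varphi(\mathbf r_j+\xi\mathbf e_x)\Big]\psi .
$$

Conjugation by a phase is also used in Ref. [14] to generate deformations. The transformation leaves $E_{\rm int}$ unchanged and is the identity at both ends. It turns Eqn. S1 into

$$
\tilde H=H_0-\mathcal D+\sum_jf(\mathbf r_j,t)+N\bar U,
$$

with

$$
\mathbf b=\frac{\theta}{m}\nabla\varphi,\qquad
f=(1-\theta\dot\xi)\,\partial_x\varphi-\dot\theta\varphi+\frac{\theta^2}{2m}|\nabla\varphi|^2 .
$$

Here $\varphi$ and its derivatives are evaluated at $\mathbf r+\xi\mathbf e_x$. Eqn. 2 allows us to take

$$
\beta_0=\frac{D|\theta|}{2m},\qquad\beta=\frac{G|\theta|}{m},\qquad\beta_2=\frac{C|\theta|}{m},
$$

and gives

$$
|\nabla f|\le G|1-\theta\dot\xi|+\frac D2|\dot\theta|+\frac{DG}{2m}\theta^2 .
$$

Evolution under $H_0$ conserves the energy, as does the unperturbed GPE. By Eqns. S3 and S7, the excitation momentum $\tilde P$ of the transformed state obeys

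$$
\frac{d\tilde P}{dt}\le\frac{2sG|\theta|}{m}(\tilde P+P_{\rm int})
+G|1-\theta\dot\xi|+\frac D2|\dot\theta|+\Gamma|\theta|+\frac{DG}{2m}\theta^2 .
$$

Grönwall's inequality then gives

$$
P(T)+P_{\rm int}\le e^{2sG\Theta/m}\Big[P(0)+P_{\rm int}+I+\Gamma\Theta+\frac{DG}{2m}\int_0^T\theta^2dt\Big]. \tag{S8}
$$

Because $\theta$ vanishes at both ends, $\sup|\theta|\le\frac12\int|d\theta|\le I/D$. The last term in the bracket is therefore at most $IG\Theta/2m$. It is absorbed by the factor $1+G\Theta/2m\le e^{G\Theta/2m}$, which proves Eqn. 5 at $t=T$.

Jumps in $\theta$ are obtained as limits of steep monotone ramps, under which $I$ and $\Theta$ converge. For $t<T$, apply the same argument on $[0,t]$, setting $\theta$ to zero after $t$. This increases neither $I$ nor $\Theta$, and the argument did not use $\dot\xi(T)=0$. Eqn. 5 thus holds at all times.

## 4. Transport trajectories

Let the cloud accelerate at $a$ to a speed $v\le\sqrt{ad}$, cruise, and decelerate at $a$. The duration is $T=d/v+v/a$. For a cutoff speed $0<u\le v$, choose

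$$
\theta(t)=\frac1{\max(\dot\xi(t),u)},\qquad 0\le t\le T .
$$

The factor $1-\theta\dot\xi$ vanishes except during the first and last intervals of length $u/a$. Its integral over each is $u/2a$. The variation of $\theta$ is $4/u-2/v$. Hence

$$
I=\frac{Gu}{a}+\frac{2D}{u}-\frac Dv,\qquad
\Theta=\frac1a\Big[1+2\ln\frac vu+\frac{ad}{v^2}\Big]. \tag{S9}
$$

For $P(0)=0$, Eqn. 5 reads

$$
P\le e^\eta(I+\Gamma\Theta)+(e^\eta-1)P_{\rm int}. \tag{S10}
$$

Taking $v=\sqrt{ad}$ and $u=\sqrt{2a\ell}$ gives Eqn. 7. If $\ln(d/\ell)=o(\sqrt a)$, both $\Theta$ and $\eta$ are $o(a^{-1/2})$, and Eqn. 8 follows.

Taking $u=v=\sqrt{a\ell}$ gives

$$
I=P_*\equiv2\sqrt{GD/a},\qquad\Theta=(1+d/\ell)/a .
$$

Then $P\le P_*+O(1/a)$, which is Eqn. 9. The duration of this trajectory tends to zero as $a\to\infty$, so it also proves the upper bound in Eqn. 10.

## 5. Lower bound on the heating

For a given trajectory, we construct a corrugation that pushes against the cloud where it must move slowly. Assume $P(0)=0$, $d\ge\ell$, $T<\pi/\omega$ and $G/C\le\delta<\ell/6$.

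Let $x_-$ and $x_+$ be the minimum and maximum of $\xi$, and set $L=\ell/2-3\delta$. Define $U'(x)$ as the sum of two trapezoids of height $G$, with plateaus

$$
[x_--\delta,\;x_-+L+\delta]\qquad\text{and}\qquad[x_+-L-\delta,\;x_++\delta].
$$

Each falls linearly to zero over a further distance $\delta$ on both sides. They are disjoint because $x_+-x_-\ge\ell>2L+4\delta$. Each has area $G(L+3\delta)=D/2$, and $|U''|\le G/\delta\le C$. Thus $U$ is an admissible corrugation, with $0\le U'\le G$.

Internal forces cancel in Ehrenfest's equations, so

$$
\dot Z=i\omega Z-\langle U'(x+\xi)\rangle
$$

holds exactly, with $Z(0)=0$ by Eqn. S4. Define $\mathcal J=\int_0^T\langle U'(x+\xi)\rangle dt$. Since the integrand is non-negative,

$$
P(T)\ge|Z(T)|=\Big|\int_0^Te^{-i\omega(t-T/2)}\langle U'\rangle\,dt\Big|\ge\mathcal J\cos\frac{\omega T}{2}. \tag{S11}
$$

We claim that

$$
\mathcal J\ge P_*\sqrt{1-\frac{6\delta}{\ell}}\Big(1-\frac{\bar\sigma^2}{\delta^2}\Big),\qquad
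\bar\sigma=\sigma_0+\frac Tm\sqrt{GTP_*}. \tag{S12}
$$

This is immediate if $\mathcal J\ge P_*$, so suppose $\mathcal J<P_*$. Eqn. S3 gives $\dot P\le\sqrt{G\langle U'\rangle}$. The Cauchy-Schwarz inequality then gives $P(t)\le\sqrt{GTP_*}$, and Eqn. 4 gives $\sigma(t)\le\bar\sigma$ throughout the transport.

The velocity vanishes when $\xi$ attains either extreme, whether at an interior time or at an endpoint. Within a time $\tau=\sqrt{2L/a}$ of that instant, $\xi$ stays within $L$ of the extreme. Since $T\ge2\sqrt{d/a}>\tau$, the trajectory spends at least $\tau$ in each of the disjoint intervals $[x_-,x_-+L]$ and $[x_+-L,x_+]$.

At those times, every atom with co-moving coordinate $|x|\le\delta$ lies on a plateau. By Chebyshev's inequality, the fraction of such atoms is at least $1-\bar\sigma^2/\delta^2$. Hence $\mathcal J\ge2G\tau(1-\bar\sigma^2/\delta^2)$, which is Eqn. S12.

As $a\to\infty$, $\bar\sigma\to\sigma_0$ uniformly over trajectories with $T\le T_0$. Eqns. S11 and S12 therefore prove the lower bound in Eqn. 10.

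For a cloud of arbitrary width, choose $\delta\ge2\sigma_0$ so large that $G_1=D/(12\delta)$ satisfies $G_1\le G$ and $G_1/\delta\le C$. If $d\ge12\delta$, the same construction with slope $G_1$ gives $\liminf a\varepsilon_*>0$. The order $1/a$ is thus optimal for this cloud too.

Finally, consider a trajectory of any duration, with $\max(\sigma_0,G/C)\le\delta<\ell/3$. Put $L_1=\ell-3\delta$ and $\tau_1=\sqrt{2L_1/a}<T$. During $[0,\tau_1]$ the trajectory stays in an interval of length $L_1$. Use a single trapezoid of area $D$, whose plateau extends $\delta$ beyond both ends of that interval.

Eqns. S3 and 4 give $\sigma\le\sigma_0+G\tau_1^2/2m$ on $[0,\tau_1]$. Applying Eqn. S11 and Chebyshev's inequality on this time interval, we obtain as $a\to\infty$

$$
\max_{t\le T}\varepsilon(t)\ge\frac{GD}{ma}\Big[\Big(1-\frac{3\delta}{\ell}\Big)\Big(1-\frac{\sigma_0^2}{\delta^2}\Big)^2-o(1)\Big],
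$$

uniformly over trajectories. Eqn. 9 holds at all times, so in the compact limit the cruising trajectory is within a factor of two of the least possible worst-case peak heating, whatever duration is allowed.

## References

1. L. Amico *et al.*, AVS Quantum Sci. **3**, 039201 (2021).
2. D. Guéry-Odelin *et al.*, Rev. Mod. Phys. **91**, 045001 (2019).
3. B. J. Mommers, A. Pritchard, T. A. Bell, R. N. Kohn, Jr., S. E. Olson, M. Baker, and M. W. J. Bromley, *Atomtronic Many-Body Transport using Husimi Driving*, arXiv:2112.12408.
4. K. Husimi, Prog. Theor. Phys. **9**, 381 (1953).
5. J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).
6. S. Masuda and K. Nakamura, Proc. R. Soc. A **466**, 1135 (2010).
7. E. Torrontegui *et al.*, New J. Phys. **14**, 013031 (2012).
8. Q. Zhang, J. G. Muga, D. Guéry-Odelin, and X. Chen, J. Phys. B **49**, 125503 (2016).
9. J. Li, X. Chen, and A. Ruschhaupt, *Fast transport of Bose-Einstein condensates in anharmonic traps*, arXiv:2210.03788.
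10. W. Wang, J. Hu, G. Huang, G. Li, and C. Sheng, *Fast and High-Fidelity Motional-State-Preserving Transport in Optical Tweezers*, arXiv:2610.25020. See also *Modeling fast three-dimensional tweezer transport of neutral atoms with Hagedorn wave packets*, arXiv:2612.15365.
11. J.-B. Trebbia *et al.*, *Roughness suppression via rapid current modulation on an atom chip*, arXiv:quant-ph/0701207.
12. Z. Wu and E. Zaremba, Phys. Rev. Lett. **106**, 165301 (2011); *Dynamics of harmonically-confined systems: some rigorous results*, arXiv:1310.7934.
13. A. Yu. Cherny, J.-S. Caux, and J. Brand, *Landau instability and mobility edges of the interacting one-dimensional Bose gas in weak random potentials*, arXiv:1505.02242.
14. K. Beauchard and E. Pozzoli, *Small-time approximate controllability of bilinear Schrödinger equations and diffeomorphisms*, arXiv:2410.02383.
15. W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978); A. E. Allahverdyan, R. Balian, and Th. M. Nieuwenhuizen, Europhys. Lett. **67**, 565 (2004).
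16. X. Chen, E. Torrontegui, D. Stefanatos, J.-S. Li, and J. G. Muga, *Optimal trajectories for efficient atomic transport without final excitation*, arXiv:1108.1703.
17. D. Bohm, Phys. Rev. **75**, 502 (1949).
18. O. Bohigas, A. M. Lane, and J. Martorell, Phys. Rep. **51**, 267 (1979).
19. R. J. Glauber, in *Lectures in Theoretical Physics*, Vol. 1 (Interscience, New York, 1959).
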